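\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{applemma}{Lemma A}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}

\title{Totally positive determinants and a sharp zero-free sector\\ for algebraic solutions of the Painlev\'e III ($D_7$) equation}
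\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrow and Hone expressed the Ohyama polynomial $\rho_n(s)$, which encodes an algebraic solution of the Painlev\'e III ($D_7$) equation, as a Wronskian of size $n$. We replace the Wronskian by a minor of size $\lfloor n/2\rfloor$ of one fixed Hankel matrix, all of whose minors have non-negative integer coefficients. This gives a subtraction-free formula for $\rho_n$ as a sum over non-intersecting lattice paths. We then use the determinant to prove that, for every $n\geq0$, $\rho_n$ has no zeros in the closed sector $|\arg s|\leq 2\pi/3$, and that this angle is best possible. Hence the algebraic solutions have neither zeros nor poles on their principal sheet.
\end{abstract}

\section{Introduction}

The rational and algebraic solutions of the Painlev\'e equations are built from sequences of polynomials defined by bilinear recurrences. Each step of such a recurrence involves a division, so that even the polynomial nature of the sequence is hidden. The usual remedy is a determinant formula. The model example is the formula of Kajiwara and Ohta \cite{KO}, which identifies the Yablonskii--Vorob'ev polynomials of Painlev\'e II with specialized Schur functions.

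This article concerns the Painlev\'e III ($D_7$) equation
\begin{equation}\label{P3}
\frac{\dd^2P}{\dd z^2}=\frac1P\left(\frac{\dd P}{\dd z}\right)^2-\frac1z\frac{\dd P}{\dd z}+\frac{2P^2-2n}{z}-\frac1P .
\end{equation}
For each $n\in\Z$ it has a solution $P_n$ that is rational in $z^{1/3}$, given by a ratio of Ohyama polynomials $\rho_n(s)$ in the variable $s=3(z/2)^{2/3}$ \cite{OKSO}. Clarkson \cite{Cl} plotted the zeros of these polynomials and raised the problem of writing them as determinants. Harrow and Hone \cite[Theorem 4.7]{HH} solved this problem by means of confluent Darboux transformations. They showed that $\rho_n$ is a power of $s$ times a Wronskian, with respect to $z$, of $|n|$ polynomials whose coefficients are fixed by a recursion. As they observe in \cite[Remark 5.4]{HH}, their formula shows only that $\rho_n$ is a Laurent polynomial, and it does not explain why the coefficients are integers. At the end of their paper they announce two further representations: a Hankel determinant coming from the Toda lattice, and a Jacobi--Trudi determinant of Laguerre polynomials conjectured by Kajiwara.

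The zeros have been studied for large $n$ by Buckingham and Miller \cite{BM1,BM2}, using a Riemann--Hilbert problem. They identified the limiting ``bow-tie'' region that contains the rescaled poles of $P_n$, and proved that outside it the rescaled solution converges to a root of a cubic. These results are asymptotic, and do not give a zero-free region for any particular $n$.

Our main result, Theorem \ref{main}, strengthens the theorem of Harrow and Hone in two ways. Firstly, it gives a determinant of half the size which has an expansion with no cancellation at all. Polynomiality, integrality, positivity, the degree and the leading coefficient can all be read off from it, and the Wronskian follows as a corollary, with entries in closed form. Secondly, it determines the largest sector about the positive axis in which none of these determinants vanishes, namely $|\arg s|\leq2\pi/3$. This is a statement for every finite $n$, of the same kind as Dubrovin's conjecture on the poles of the tritronqu\'ee solution of Painlev\'e I, which was proved in \cite{CHT} by a different method. We have not seen the two formulae announced in \cite{HH}, and claim no priority for the mere existence of a Hankel or a Laguerre determinant. To our knowledge, the path formula, the total positivity and the sharp sector are new.

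Several of our tools come from elsewhere. Hankel determinants generated by a solution of a Riccati equation appear for Painlev\'e II in \cite{IKN} and for the Toda lattice in \cite{KMO}. Proving coefficientwise total positivity of a Hankel matrix with lattice paths is the method of \cite{PSZ}. The description of a pole of a Painlev\'e function by simultaneous eigenvalue problems is used in \cite{Ma,MR,BCG}, and the Airy solution of the Lax pair for $P_0$ is in \cite{BM1,HH}. The identity with which we locate eigenvalues is Hille's Green's transform \cite{Hi}.

Section \ref{tools} sets out two preliminary lemmas. In section \ref{statement} we recall the Ohyama polynomials and state the main theorem, whose algebraic parts are proved in section \ref{algebra}. In section \ref{lax} we attach a linear differential equation to each zero of $\rho_n$, and in section \ref{sector} we use it to obtain the sector. After some conclusions, an appendix supplies elementary estimates for the contours that are needed.

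\section{Continued fractions and Green's transform}\label{tools}

Throughout, a dot denotes $\dd/\dd s$, and for $n\geq0$ we write
$$n=2r+\ep,\qquad \ep\in\{0,1\}.$$
Since $1-\dd/\dd s$ is invertible on $\Z[s]$, the recursion
\begin{equation}\label{mu}
\mu_0-\dot\mu_0=s,\qquad \mu_k-\dot\mu_k=\sum_{i+j=k-1}\mu_i\mu_j\quad(k\geq1)
\end{equation}
defines a sequence $\mu_k\in\Z[s]$. Equivalently, $M=\sum_{k\geq0}\mu_k\la^k$ is the unique series in $\la$ with polynomial coefficients that satisfies the Riccati equation
\begin{equation}\label{ric}
\dot M=-s+M(1-\la M).
\end{equation}
We put
\begin{equation}\label{Hn}
H_{-1}=H_0=H_1=1,\qquad H_n=\det\big(\mu_{i+j+\ep}\big)_{i,j=0}^{r-1}\quad(n\geq2).
\end{equation}

\begin{lemma}\label{cf}
Suppose that no $H_n$ is the zero polynomial. Then for all $n\geq1$,
\begin{equation}\label{HBC}
H_{n+1}H_{n-1}+H_{n+1}\dot H_{n-1}-\dot H_{n+1}H_{n-1}=s^{\ep}H_n^2 .
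\end{equation}
\end{lemma}

\begin{proof}
By the classical theory of Stieltjes continued fractions \cite[Chapter 7]{JT}, there are series $M_0=M,M_1,M_2,\ldots$ in $\Q(s)[[\la]]$ with
$$M_k=\frac{A_k}{1-\la M_{k+1}},\qquad A_k=\frac{H_{k+2}H_{k-1}}{H_{k+1}H_k}.$$
Let $B_n=s^\ep H_n^2/(H_{n+1}H_{n-1})$, so that $B_0=1$ and $A_kB_kB_{k+1}=s$. We claim that
$$\dot M_k=-s/B_k+B_kM_k(1-\la M_k).$$
For $k=0$ this is \eqref{ric}. If it holds for $k$, then division by $M_k$ gives
$$\frac{\dot A_k}{A_k}+\frac{\la\dot M_{k+1}}{1-\la M_{k+1}}=-B_{k+1}(1-\la M_{k+1})+B_k-\frac{\la A_kB_k}{1-\la M_{k+1}}.$$
At $\la=0$ this says that $\dot A_k/A_k=B_k-B_{k+1}$, and the remaining terms give the claim for $k+1$. Finally $A_0\cdots A_{n-1}=H_{n+1}/H_{n-1}$, so the logarithmic derivative of this ratio is $1-B_n$, which is \eqref{HBC}.
\end{proof}

The second tool concerns an entire solution of $\psi''=Q(w)\psi$. Along any piecewise smooth path,
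\begin{equation}\label{green}
\dd(\bar\psi\psi')=|\psi'|^2\,\overline{\dd w}+|\psi|^2\,Q\,\dd w .
\end{equation}
For real $\gamma$, let $\HH_\gamma=\{v\in\C:\im(e^{i\gamma}v)\geq0\}$. This is the closed half-plane $-\gamma\leq\arg v\leq\pi-\gamma$.

\begin{lemma}\label{hille}
Let $\psi$ be non-constant. Suppose that $\overline{\dd w}$ and $Q\,\dd w$ lie in $\HH_\gamma$ along a path, and that $\overline{\dd w}$ lies in the interior of $\HH_\gamma$ on some subarc. Then $\bar\psi\psi'$ cannot tend to zero at both ends of the path.
\end{lemma}

\begin{proof}
By \eqref{green}, $\im(e^{i\gamma}\bar\psi\psi')$ is non-decreasing along the path. It increases strictly on the subarc, because the zeros of $\psi'$ are isolated.
\end{proof}

\section{Ohyama polynomials and lattice paths}\label{statement}

Let $z=2\ze^3$ and $s=3\ze^2$. The Ohyama polynomials are defined by $\rho_0=\rho_{\pm1}=1$ and
\begin{equation}\label{toda}
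\Pi_n:=s^{1-\ep}\,\frac{\rho_{n+1}\rho_{n-1}}{\rho_n^2}=s+n-2\frac{\dd}{\dd s}\left(\frac{s\dot\rho_n}{\rho_n}\right).
\end{equation}
We use two known facts about them, both of which can be found in \cite[section 4]{HH}. The function $P_n=\Pi_n/(3\ze)$ solves \eqref{P3}, and the Burchnall--Chaundy relation
\begin{equation}\label{BC}
\rho_{n+1}\rho_{n-1}+\rho_{n+1}\dot\rho_{n-1}-\dot\rho_{n+1}\rho_{n-1}=s^\ep\rho_n^2
\end{equation}
holds \cite[Corollary 4.6]{HH}. Negative indices are covered by the symmetry $\rho_{-n}(s)=(-1)^{\lfloor n^2/4\rfloor}\rho_n(-s)$, so we take $n\geq0$.

By a \emph{lattice path} we mean a path in $\Z\times\Z_{\geq0}$ made of the following steps:
\begin{center}
\begin{tabular}{lll}
short rise & $(j,h)\to(j+1,h+1)$ & with weight $s$,\\
long rise & $(j,h)\to(j+1,h+2)$ & with weight $h+1$,\\
fall & $(j,h)\to(j,h-1)$, for $h\geq2$, & with weight $1$.
\end{tabular}
\end{center}
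We call $j$ the column and $h$ the height. The weight of a path, or of a family of paths, is the product of the weights of all its steps.

\begin{theorem}\label{main}
Let $n=2r+\ep\geq0$, and let $\mu_k$ be given by \eqref{mu}.
\begin{itemize}
\item[(a)] $\rho_n=\det\big(\mu_{i+j+\ep}\big)_{i,j=0}^{r-1}$, the empty determinant being $1$.
\item[(b)] Every minor of the infinite matrix $(\mu_{i+j})_{i,j\geq0}$ has non-negative integer coefficients. The minor $\rho_n$ is the sum of the weights of all families of $r$ vertex-disjoint lattice paths joining $(-i,0)$ to $(i+1+\ep,1)$ for $0\leq i<r$. In particular, $\rho_n\in\Z[s]$ is monic of degree $\lfloor n^2/4\rfloor$, and $\rho_n(0)>0$.
\item[(c)] $\rho_n$ has no zeros in the closed sector $|\arg s|\leq2\pi/3$.
\item[(d)] The sector is sharp: each neighbourhood of either point $2^{2/3}e^{\pm2\pi i/3}$ contains a zero of $x\mapsto\rho_n(nx)$ for all sufficiently large $n$.
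\end{itemize}
\end{theorem}

Table \ref{tab} shows the first cases. For instance, there are three lattice paths from $(0,0)$ to $(2,1)$ that contain a short rise. Their weights are $s^2$, $2s$ and $s$ when the path does not fall in column 1 after a long rise, while falling there allows a further such path, of weight $s$. The two paths with only long rises have weights $3$ and $2$. The total is $\rho_3=s^2+4s+5$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
$k$ & $\mu_k$ & $\rho_{k+2}$\\ \hline
0 & $s+1$ & $\mu_0$\\
1 & $s^2+4s+5$ & $\mu_1$\\
2 & $2s^3+16s^2+50s+60$ & $\mu_0\mu_2-\mu_1^2=s^4+10s^3+40s^2+70s+35$\\
3 & $5s^4+64s^3+350s^2+960s+1105$ & $\mu_1\mu_3-\mu_2^2=s^6+20s^5+175s^4+840s^3$\\
 & & $\qquad{}+2275s^2+3220s+1925$\\ \hline
\end{tabular}
\caption{The first moments and Ohyama polynomials.}\label{tab}
\end{table}

\begin{remark}
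Up to scaling, \eqref{ric} is the equation that counts linear lambda terms, or equivalently rooted trivalent maps with free edges \cite{BGJ,Ze}. Thus $\mu_k$ enumerates the terms with $k$ applications, with $s$ marking the free variables.
\end{remark}

\begin{corollary}
For every $n\geq0$, the solution $P_n$ has no zeros and no poles on the closed principal sheet $z\neq0$, $|\arg z|\leq\pi$. The coefficients of $\rho_n$ are strictly positive and form a log-concave sequence.
\end{corollary}

\begin{proof}
The sheet corresponds to $|\arg s|\leq2\pi/3$, so the first claim follows from (c) and \eqref{toda}. Also by (c), $\rho_n$ is a product of factors $s+a$ and $s^2+bs+c$ with $a,b,c>0$ and $b^2>c$. Each factor has positive log-concave coefficients, and this property is preserved by products \cite{St}.
\end{proof}

To compare with \cite{HH}, set $\ell_k=0$ for $k<0$. For $k\geq0$ and $j=\lceil k/2\rceil$, set
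\begin{equation}\label{ell}
\ell_k=(2j-1)!!\,[u^k]\,e^{su}\big(1-\tfrac23u\big)^{-j-1/2}=(2j-1)!!\,\big(-\tfrac23\big)^kL_k^{(-j-k-1/2)}\big(\tfrac32s\big).
\end{equation}
Here $[u^k]$ extracts a coefficient, $(-1)!!=1$, and $L_k^{(\nu)}$ is the Laguerre polynomial.

\begin{corollary}\label{wr}
For $n\geq2$, with the Wronskian taken in the variable $z$,
$$\rho_n=(-1)^{r\ep}\det\big(\ell_{2j-i}\big)_{i,j=1}^{n-1}=3^{-r(r-1+\ep)}\,\ze^{\,r}\,\Wr(\ell_0,\ell_2,\ldots,\ell_{2n-2}).$$
\end{corollary}

The first formula is of the Jacobi--Trudi type announced in \cite{HH}. The second is the main theorem of \cite{HH}, after scaling the columns and adding to each a combination of the earlier ones.

\section{Proof of the determinant formulae}\label{algebra}

We begin by linearizing the Riccati equation.

\begin{lemma}\label{lin}
The series $W=\sum_{j\geq0}\ell_{2j}\la^j$ satisfies
\begin{equation}\label{Weq}
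\ddot W-\dot W+\la sW=0,\qquad \dot W=\sum_{j\geq0}\ell_{2j-1}\la^j=\la MW.
\end{equation}
\end{lemma}

\begin{proof}
It is clear from \eqref{ell} that $\ell_0=1$ and $\dot\ell_{2j}=\ell_{2j-1}$. With $\phi=u^2(1-\frac23u)$ we have $\ell_{2j}=(2j-1)!!\Res_{u=0}e^{su}\phi^{-j-1/2}\dd u$. Since $\dd\phi=2(u-u^2)\dd u$, integration by parts gives, for $j\geq1$,
$$\ddot\ell_{2j}-\dot\ell_{2j}=(2j-3)!!\,\Res_{u=0}e^{su}\,\dd\big(\phi^{-j+1/2}\big)=-s\,\ell_{2j-2}.$$
This is the first equation. It implies that $\dot W/(\la W)\in\Q[s][[\la]]$ satisfies \eqref{ric}, so this series equals $M$.
\end{proof}

\begin{lemma}\label{paths}
The total weight of the lattice paths from $(0,0)$ to $(k+1,1)$ is $\mu_k$.
\end{lemma}

\begin{proof}
Let $[\la^j]G_h$ be the total weight of the paths from $(0,0)$ to $(j,h)$. Then $G_0=1$, and $[\la^j]G_h=0$ for $h>2j$. Removing the last step gives
$$G_h=G_{h+1}+\la sG_{h-1}+\la(h-1)G_{h-2}\qquad(h\geq1).$$
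These conditions determine all the $G_h$, by upward induction on $j$ and downward induction on $h$. They are also satisfied by $W^{-1}\dd^hW/\dd s^h$: the recurrence comes from differentiating the first equation in \eqref{Weq} $h-1$ times, and the vanishing from $\deg\ell_{2j}=2j$. Hence $G_1=\dot W/W=\la M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a),(b)]
By Lemma \ref{paths}, $\mu_{i+j}$ is the total weight of the paths from $(-i,0)$ to $(j+1,1)$. Take two disjoint paths of this kind, $\mathcal P$ starting at $(-i,0)$ and $\mathcal P'$ starting further to the left. In column $-i$, the path $\mathcal P'$ lies above $\mathcal P$. If it lies above $\mathcal P$ in a column that both paths leave, then it enters the next column no lower than $\mathcal P$. Since it falls by unit steps and avoids $\mathcal P$, it lies above $\mathcal P$ in that column too. Therefore $\mathcal P'$ ends to the right of $\mathcal P$.

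It follows that only the identity permutation contributes in the Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV}. So every minor of $(\mu_{i+j})$ is the total weight of the corresponding disjoint families, and lies in $\Z_{\geq0}[s]$. For the minor $H_n$ in \eqref{Hn}, these are the families described in (b).

Each such family has $\sum_{i<r}(2i+1+\ep)=\lfloor n^2/4\rfloor$ rises. If every path falls only in its last column, and the rises are all short or all long, then the family is disjoint. The long choice shows that $H_n(0)>0$. The short choice is the only family with no long rise. Indeed, in such a family path $0$ cannot fall before its last column. If the same holds for path $i-1$, then before its last column path $i$ is always at height at most $1$ or directly above a vertex of path $i-1$, so it cannot fall either. Thus $H_n$ is monic of degree $\lfloor n^2/4\rfloor$.

Lemma \ref{cf} now applies. Suppose that $H_{n-1}=\rho_{n-1}$ and $H_n=\rho_n$, as is the case for $n=1$. Subtracting \eqref{BC} from \eqref{HBC} shows that the rational function $D=(H_{n+1}-\rho_{n+1})/\rho_{n-1}$ satisfies $\dot D=D$. Hence $D=0$, and $H_n=\rho_n$ for all $n$.
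\end{proof}

\begin{proof}[Proof of Corollary \ref{wr}]
Let $\mathcal L=(\ell_{2j-i})_{i,j=0}^{n-1}$. Its first column is $(1,0,\ldots,0)^T$, so $\det\mathcal L$ is the first determinant in the statement. Rows $2l$ and $2l+1$ of $\mathcal L$ list the first $n$ coefficients of $\la^lW$ and $\la^l\dot W$. Dividing these series by $W$ is a unitriangular column operation, after which the rows are $\la^l$ for $l<r+\ep$ and $\la^{l+1}M$ for $l<r$. Move the rows of the first kind to the top and reverse the order of the others. This permutation has sign $(-1)^{r\ep}$, and it produces a block triangular matrix whose diagonal blocks are the identity and $(\mu_{i+j+\ep})_{i,j=0}^{r-1}$. So $\det\mathcal L=(-1)^{r\ep}\rho_n$.

Next, $\partial_z=\ze^{-1}\partial_s$, so \eqref{Weq} gives $\partial_z^2W=-3\la W+\chi(z)\partial_zW$ with $\chi$ independent of $\la$. By induction, modulo the preceding rows, rows $2l$ and $2l+1$ of the Wronskian are the coefficients of $(-3\la)^lW$ and $(-3\la)^l\ze^{-1}\dot W$. The Wronskian therefore equals $(-3)^{r(r-1+\ep)}\ze^{-r}\det\mathcal L$, which gives the second formula.
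\end{proof}

\section{The linear equation at a zero}\label{lax}

When a Hankel determinant vanishes, the associated Pad\'e approximation is better than expected. We use this to remove the apparent singularity from the spectral half of the Lax pair. In this section primes denote $\dd/\dd u$, and an \emph{end} is a limit $\re u\to\pm\infty$ in which $\im u$ tends to a finite value $v$.

\begin{proposition}\label{heun}
Suppose that $\rho_n(s)=0$, where $s=|s|e^{i\theta}\neq0$. Then for some $E_0\in\C$ the equation
\begin{equation}\label{heq}
\psi''=\Big(e^{2u}+ne^u+\frac{s^3}{108}e^{-u}+E_0\Big)\psi
\end{equation}
has non-zero solutions $\psi_0,\psi_1,\psi_*$ with the following properties.
\begin{itemize}
\item[(i)] For $j=0,1$, both $\psi_j$ and $\psi_j'$ decay faster than any exponential at right ends with $|v-j\pi|<\pi/2$, and at left ends with $|v-3\theta+2j\pi|<\pi$.
\item[(ii)] At a left end with $v=3\theta-\pi$, we have $\arg(\psi_1'/\psi_1)\to-\pi/2$.
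\item[(iii)] $\psi_*(u+2\pi i)/\psi_*(u)$ is a constant of modulus $1$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\xi=12e^u$, $k=12^{1/3}e^{u/3}$ and $\eta=k^2/4+s/k$. For any solution $Y(\eta)$ of Airy's equation $Y_{\eta\eta}=\eta Y$, let $f=Y(\eta)$ and $g=k^{-1}Y_\eta(\eta)$. Then
\begin{equation}\label{sys}
f'=\frac{\xi-2s}{6}\,g,\qquad g'=-\frac g3+\frac{(\xi-2s)(\xi+4s)}{24\xi}\,f .
\end{equation}
We shall use the standard expansions of $\Ai$ and its derivative \cite[\S9.7]{DLMF}. They hold in $|\arg\eta|<\pi$, and so may be differentiated. For $Y=\Ai$ they show that, as $\xi\to+\infty$, the ratio $R=g/f$ has an expansion in powers of $1/\xi$ with leading term $-\frac12$ and coefficients polynomial in $s$. Viewed as functions of $s$, we have $g=\dot f$ and $\ddot f=(\frac14+s/\xi)f$, so $\dot R+R^2=\frac14+s/\xi$. Comparison with \eqref{ric} gives
\begin{equation}\label{Rexp}
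R\sim-\tfrac12+\sum_{m\geq0}\mu_m(s)(-\xi)^{-m-1}.
\end{equation}

By Theorem \ref{main}(a) there are constants $c_0,\ldots,c_{r-1}$, not all zero, with $\sum_jc_j\mu_{i+j+\ep}(s)=0$ for $0\leq i<r$. Let $q(\xi)=\sum_jc_j(-\xi)^{j+\ep}$, and let $-p(\xi)$ be the polynomial part of the expansion of $qR$. Both $p$ and $q$ have degree at most $r-1+\ep$, and
\begin{equation}\label{pade}
p+qR=C\xi^{-r-1}+O(\xi^{-r-2})
\end{equation}
for some constant $C$. For arbitrary $Y$, put $F=pf+qg$. By \eqref{sys}, $F'=\tilde pf+\tilde qg$, where
$$\tilde p=p'+\frac{(\xi-2s)(\xi+4s)}{24\xi}\,q,\qquad \tilde q=q'-\frac q3+\frac{\xi-2s}{6}\,p .$$

Consider the Laurent polynomial $\Delta=p\tilde q-q\tilde p$. At $\xi=0$ it has the form $d\,\xi^{\ep-1}+O(\xi^\ep)$, with $d=s^2q(0)^2/3$ if $\ep=0$ and $d=-s\,p(0)^2/3$ if $\ep=1$. At infinity we take $Y=\Ai$ and write
$$\Delta=\tilde q\,\frac Ff-q\,\frac{F'}f,\qquad \frac Ff=p+qR,\qquad \frac{F'}f=\Big(\frac Ff\Big)'+\frac{\xi-2s}6\,R\,\frac Ff .$$
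By \eqref{pade}, $\Delta=O(\xi^{\ep-1})$, and $\Delta=O(\xi^{\ep-2})$ if $C=0$. Hence $\Delta=d\,\xi^{\ep-1}$ exactly, and $d\neq0$ implies $C\neq0$.

The Wronskian of two functions $F$ is $\Delta k^{-1}$ times the constant Wronskian of the corresponding functions $Y$. If $d=0$, then some $Y\neq0$ therefore gives $F=0$, so that $Y_\eta/Y=-kp/q$ is a rational function of $k$. This is impossible, because $Y$ has infinitely many zeros and $\eta(k)$ takes every value. So $d\neq0$ and $C\neq0$.

Now put $\psi=\xi^{2/3-\ep/2}F$. As $Y$ varies, these functions form a two-dimensional space with constant Wronskian, so they satisfy an equation $\psi''=Q\psi$. Since $\Delta$ is a monomial, $Q$ is a Laurent polynomial in $\xi$. For $Y=\Ai$ and $\xi\to+\infty$, equations \eqref{sys}--\eqref{pade} give
$$\frac{f'}f=-\frac\xi{12}-\frac16+O(\xi^{-1}),\qquad \frac{\psi'}{\psi}=-\frac\xi{12}-\frac{n+1}2+O(\xi^{-1}),$$
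and hence $Q=(\psi'/\psi)'+(\psi'/\psi)^2=\xi^2/144+n\xi/12+O(1)$.

Let $\psi_j$ correspond to $Y=\Ai(\eta_j)$, where $\eta_j=e^{-2\pi ij/3}\eta$. At a right end $\arg\eta_j\to\frac23(v-j\pi)$, and at a left end $\arg\eta_j\to-\frac13(v-3\theta+2j\pi)$. The Airy function decays for $|\arg\eta_j|<\pi/3$, which proves (i).

At a left end where the limit of $|\arg\eta_j|$ is at most $\pi/3$, the ratio $g/f$ has an expansion in powers of $\xi^{1/2}$, beginning with a non-zero multiple of $\xi^{-1/2}$. As $d\neq0$, the expansion of $F/f$ begins with a non-zero multiple of $\xi^{(\ep-1)/2}$. Therefore
$$\psi_j'/\psi_j=f'/f+O(1)\sim\tfrac13\eta_j^{3/2}.$$
This proves (ii). It also gives $Q\sim\eta^3/9\sim s^3/(9\xi)$ as $\xi\to0$, so $Q$ has the form stated in \eqref{heq}.

Finally, let $\psi_*$ correspond to the solution $Y$ that is a power series in $\eta^3$. The shift $u\mapsto u+2\pi i$ multiplies $k$ by $e^{2\pi i/3}$ and $\eta$ by $e^{4\pi i/3}$. So it fixes $f$, $g$ and $F$, and (iii) follows.
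\end{proof}

\section{Proof of the zero-free sector}\label{sector}

The idea is that $\psi_0$ and $\psi_1$ are eigenfunctions of two different boundary value problems, with the same eigenvalue. Using contours through a saddle point of the potential, we confine the two spectra to disjoint sectors.

Since $\rho_n$ is real and $\rho_n(0)>0$, to prove (c) we suppose that
$$\rho_n(s)=0,\qquad n\geq2,\qquad s=|s|e^{i\theta}\neq0,\qquad 0\leq\theta\leq2\pi/3,$$
and derive a contradiction. We first choose the saddle point.

\begin{lemma}\label{saddle}
There are non-zero numbers $a=|a|e^{i\al}$ and $b=|b|e^{i\be}$ such that
$$b=2a+n,\qquad a^2b=\frac{s^3}{108},\qquad |a|\leq|b|,\qquad 2\al+\be=3\theta,\qquad 0\leq\be\leq\theta\leq\al\leq\pi,$$
with $\be<\al$ unless $\theta=0$.
\end{lemma}

\begin{proof}
If $\theta=0$, take $a>0$. Otherwise let $\al$ run over $(\theta,3\theta/2)$, and put
$$\be=3\theta-2\al,\qquad |a|=\frac{n\sin\be}{2\sin(\al-\be)},\qquad |b|=\frac{n\sin\al}{\sin(\al-\be)},$$
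so that $b-2a=n$. If $\al\leq\pi/2$ then $\sin\be\leq\sin\al$. If $\al>\pi/2$ then $\be/2\leq\pi-\al$, and $\sin\be\leq2\sin(\be/2)\leq2\sin\al$. In both cases $|a|\leq|b|$.

As $\al\to\theta$ we have $|a^2b|\to\infty$. As $\al\to3\theta/2$, the limit of $|a^2b|$ is $0$ if $\theta<2\pi/3$, and is $n^3/27$ if $\theta=2\pi/3$. By continuity, this covers every case except $\theta=2\pi/3$ with $0<s^3/108\leq n^3/27$. In that case take $a\in[-n/3,0)$, $\al=\pi$ and $\be=0$.
\end{proof}

Put $c=a/b$ and $\delta=\al+\be$, so that $|c|\leq1$ and $\delta\leq2\theta\leq4\pi/3$. We have the identity
$$X^2+(b-2a)X+\frac{a^2b}{X}=\frac{(X-a)^2(X+b)}X+2ab-a^2 .$$
So the shift $u=\log|a|+i\al+w$ turns \eqref{heq} into
\begin{equation}\label{Ueq}
\psi''=(U-E)\psi,\qquad U=4\sinh^2(w/2)\,ab\,(1+ce^w),
\end{equation}
for some $E\in\C$. In terms of the limiting value of $\im w$, Proposition \ref{heun}(i) says that the solutions decay at the following ends:
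\begin{equation}\label{ends}
\begin{array}{c|c|c}
 & \text{left end} & \text{right end}\\ \hline
\psi_0 & |\im w-\delta|<\pi & |\im w+\al|<\pi/2\\
\psi_1 & |\im w-\delta+2\pi|<\pi & |\im w+\al-\pi|<\pi/2
\end{array}
\end{equation}
If a solution decays at both ends of the real axis, then \eqref{green} gives
\begin{equation}\label{ray}
E\int_{\mathbb R}|\psi|^2=\int_{\mathbb R}|\psi'|^2+\int_{\mathbb R}U|\psi|^2 .
\end{equation}

\begin{lemma}\label{small}
We must have $\delta\geq\pi/2$.
\end{lemma}

\begin{proof}
Suppose that $\delta<\pi/2$. Then $\al<\pi/2$ and $\be<\pi/4$, and $|b|\geq2|a|$ because $\re a>0$. Hence $\re(b+ae^w)>0$ on both the real and the imaginary axis. Since $e^{-i\al}U=4|a|\sinh^2(w/2)(b+ae^w)$, the real part of $e^{-i\al}U$ is non-negative on the real axis and non-positive on the imaginary axis.

By \eqref{ends}, the identity \eqref{ray} applies to $\psi_0$, and it gives $\re(e^{-i\al}E)>0$. On the other hand, $\bar\psi_*\psi_*'$ has period $2\pi i$. Integrating \eqref{green} along $w=iy$, $0\leq y\leq2\pi$, gives
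$$E\int|\psi_*|^2\,\dd y=-\int|\psi_*'|^2\,\dd y+\int U|\psi_*|^2\,\dd y,$$
so that $\re(e^{-i\al}E)\leq0$. This is a contradiction.
\end{proof}

From now on $\delta\geq\pi/2$, so $\be<\al$. The remaining contours are made from reflections of the arcs
$$\mathcal C_\ka=\big\{x+iy:\ x\geq0,\ 0\leq y\leq\pi,\ \sinh\big(\tfrac{x+iy}2\big)\in e^{i\ka/2}[0,\infty)\big\},\qquad 0\leq\ka\leq\pi .$$
The arc $\mathcal C_\ka$ runs from $0$ to $+\infty+i\ka$. Let $\tau$ be the argument of its tangent at $x+iy\neq0$. Lemma A in the appendix shows that $0\leq y\leq\ka$ and $0\leq\tau\leq\ka/2$, that $y>0$ if $\ka>0$, that $\tau>0$ if $0<\ka<\pi$, and that
\begin{align}
&\ka/2\leq y+\tau\leq\ka+\max(0,\ka-\pi/2),\label{a1}\\
&\arcsin(e^{-x})\leq\pi/2-\ka/2+\tau&&\text{if }\ka\leq2\pi/3,\label{a2}\\
&\tan\tau=\sin y/\sinh x&&\text{if }\ka<\pi.\label{a3}
\end{align}

\begin{proposition}\label{first}
The existence of $\psi_0$ implies that $E\neq0$ and $0<\arg E<(\pi+\delta)/2$.
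\end{proposition}

\begin{proof}
Consider the contour that comes in from the left through the points $w=-x+iy$ with $x+iy\in\mathcal C_{\ka_-}$, and goes out to the right through the points $w=x-iy$ with $x+iy\in\mathcal C_{\ka_+}$. On each half we have $\arg\dd w=-\tau$ and $\arg\sinh^2(w/2)=-\ka_\pm$, so
\begin{equation}\label{argU}
\arg(U\,\dd w)=\delta-\ka_\pm-\tau+\arg(1+ce^w).
\end{equation}
We use two such contours, each with its own half-plane $\HH_\gamma$:
$$\begin{array}{c|c|c|c}
 & \gamma & \ka_- & \ka_+\\ \hline
\text{I} & 0 & (2\delta-\pi)/3 & 2\al/3\\
\text{II} & (\pi-\be)/2 & \theta & \al
\end{array}$$
In both cases $0\leq\ka_-\leq2\pi/3$ and $\frac32\ka_-=\delta+\gamma-\pi/2$. At the left end, $\delta-\im w$ tends to $(\delta+\pi)/3$ or $\delta-\theta$, both in $[0,\pi)$. At the right end, $\im w+\al$ tends to $\al/3$ or $0$. So $\psi_0$ decays at both ends, by \eqref{ends}.

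We claim that $U\,\dd w\in\HH_\gamma$ along both contours. On the left half $|ce^w|\leq e^{-x}$, so \eqref{a2} gives $|\arg(1+ce^w)|\leq\pi/2-\ka_-/2+\tau$. Using $\tau\leq\ka_-/2$ in \eqref{argU}, we obtain
$$\big|\arg(U\,\dd w)-(\delta-\tfrac32\ka_-)\big|\leq\pi/2 .$$
As $\delta-\frac32\ka_-=\pi/2-\gamma$, this is the claim.

On the right half, $\arg(ce^w)=\al-\be-y\in(-\pi,\pi)$, and $\arg(1+ce^w)$ lies between $0$ and this value. So $\arg(U\,\dd w)$ lies between
$$\vartheta_1=\delta-\ka_+-\tau\qquad\text{and}\qquad\vartheta_2=2\al-\ka_+-(y+\tau),$$
and it suffices to show that both belong to $[-\gamma,\pi-\gamma]$. For contour I we have $\tau\leq\al/3$ and $\al/3\leq y+\tau\leq\al$. Hence
$$\be\leq\vartheta_1\leq\al/3+\be\leq\pi,\qquad \al/3\leq\vartheta_2\leq\al\leq\pi .$$
For contour II the required interval is $[(\be-\pi)/2,(\be+\pi)/2]$. It contains $\vartheta_1=\be-\tau$, because $0\leq\tau\leq\pi/2$. By \eqref{a1},
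$$-\max(0,\al-\pi/2)\leq\vartheta_2\leq\al/2\leq\pi/2 ,$$
and the lower bound is at least $(\be-\pi)/2$ because $2\al+\be=3\theta\leq2\pi$. This proves the claim.

On both contours $\arg\overline{\dd w}=\tau\in[0,\pi/2]$, so $\overline{\dd w}\in\HH_\gamma$. It lies in the interior on the right half of I and on the left half of II. By Lemma \ref{hille}, on neither contour can $-E\,\dd w$ lie in $\HH_\gamma$ throughout. On contour I we have $\tau\leq\pi/3$, so this excludes $E=0$ and $4\pi/3\leq\arg E\leq2\pi$. On contour II we have $\tau\leq\al/2$, so it excludes
$$\pi-\gamma+\al/2\leq\arg E\leq2\pi-\gamma .$$
The lower limit here is $(\pi+\delta)/2$, and the upper limit is at least $3\pi/2$. Together the two exclusions give the result.
\end{proof}

\begin{proposition}\label{second}
The existence of $\psi_1$ is incompatible with $0<\arg E<(\pi+\delta)/2$.
\end{proposition}

\begin{proof}
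Suppose first that $\delta>\pi$. Then $\al>\pi/2$, and $\psi_1$ decays at both ends of the real axis by \eqref{ends}. On this axis $U$ is a non-negative combination of $ab$ and $a^2$. These two numbers, and the number $1$, lie in the convex sector $\delta\leq\arg\leq2\pi$. By \eqref{ray}, so does $E$. Since $\delta>(\pi+\delta)/2$, this case is done.

Now suppose that $\pi/2\leq\delta\leq\pi$, and put $\ka=\pi-\delta\leq\pi/2$. Take the contour $w=\pm(x+iy)$ with $x+iy\in\mathcal C_\ka$, oriented from left to right. On it $\arg\dd w=\tau$ and $ab\sinh^2(w/2)\leq0$, so
$$\arg(-U\,\dd w)=\tau+\arg(1+ce^w).$$
We show that this lies in $[0,\pi]$.

On the right half, $\arg(ce^w)=\al-\be+y\in[0,\pi]$. So $0\leq\arg(1+ce^w)\leq\al-\be+y$ wherever $U\neq0$. By \eqref{a1}, $\al-\be+y+\tau\leq\al-\be+\ka\leq\pi$, as required.

On the left half, $|ce^w|\leq e^{-x}$ and $\arg(ce^w)=\al-\be-y$. If this argument is non-negative, then $0\leq\arg(1+ce^w)\leq\pi/2$, which suffices. Otherwise it lies in $[-y,0]$, with $y\leq\pi/2$. Then $1+ce^w$ has real part at least $1$ and imaginary part in $[-e^{-x}\sin y,0]$. So $-\tau\leq\arg(1+ce^w)\leq0$ by \eqref{a3}, which again suffices.

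Thus $\im(U\,\dd w)\leq0$ and $\im\overline{\dd w}\leq0$ on the whole contour. If $0<\arg E<(\pi+\delta)/2=\pi-\ka/2$, then also $\im(-E\,\dd w)\leq0$. By \eqref{green}, the function $J=\im(\bar\psi_1\psi_1')$ is then non-increasing along the contour. At the left end $\im w\to\delta-\pi$, that is $\im u\to3\theta-\pi$, so $J<0$ there by Proposition \ref{heun}(ii). At the right end $\im w+\al-\pi\to-\be$, and $\be<\delta/2\leq\pi/2$, so $J\to0$ by \eqref{ends}. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c),(d)]
Propositions \ref{first} and \ref{second} contradict each other, which proves (c).

For (d), it is enough to treat $x_*=2^{2/3}e^{2\pi i/3}$. Suppose that a disc $D$ centred at $x_*$ contains no zero of $\rho_n(nx)$ for infinitely many $n$, and restrict to these $n$. We may assume that $D$ does not meet the real axis. Let $\Omega$ be the union of $D$ and the open sector $|\arg x|<2\pi/3$. By (c), and since $\deg\rho_n\leq n^2/4$, the functions
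$$G_n(x)=\frac1{n^2}\frac{\dd}{\dd x}\log\rho_n(nx)$$
are holomorphic on $\Omega$ and bounded by $1/(4\operatorname{dist}(x,\partial\Omega))$. By \eqref{toda},
$$\varpi_n(x):=\Pi_n(nx)/n=x+1-2\frac{\dd}{\dd x}\big(xG_n\big).$$
So, by Montel's theorem, a subsequence of $\varpi_n$ converges locally uniformly on $\Omega$ to a holomorphic function $\varpi$. It is non-negative for $x>0$, since $\Pi_n(s)>0$ for $s>0$.

In terms of $\Pi_n$, the Painlev\'e equation \eqref{P3} reads
$$\Pi_n^3-3ns\,\Pi_n-s^3=\Pi_n\dot\Pi_n+s\,\Pi_n\ddot\Pi_n-s\,\dot\Pi_n^2 .$$
With $s=nx$, the left side scales as $n^3$ and the right side as $n$. Hence $\varpi^3-3x\varpi-x^3=0$, which is the cubic of \cite{BM1} in our variables. Using principal branches on $\Omega$, put $p=\varpi/\sqrt{3x}$ and $v=(x/3)^{3/2}$. Then
$$p^3-p=v,$$
and $p>1$ for $x>0$.

The root of this cubic that equals $1$ at $v=0$ is holomorphic in the disc $|v|<2/\sqrt{27}$, which contains no critical value. It decreases to $1/\sqrt3$ as $v$ decreases to $-2/\sqrt{27}$, which is the value of $v$ at $x_*$. This root agrees with $p$ for small $x>0$, and therefore on the part of the sector with $|x|<|x_*|$. By continuity, $p(x_*)=1/\sqrt3$. But then the identity $(3p^2-1)\,\dd p/\dd x=\dd v/\dd x$ fails at $x_*$, where the right side is non-zero. This contradiction proves (d).
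\end{proof}

\section{Conclusions}

The Ohyama polynomials are minors of a single Hankel matrix, which is totally positive coefficient by coefficient. Its minors count lattice paths, and this accounts for the properties of $\rho_n$ that the Wronskian leaves unexplained. The same determinant converts a zero of $\rho_n$ into a coincidence of two spectra, and this yields the optimal zero-free sector for all $n$ at once.

One question remains open here. It is natural to ask whether, for every $n$, all the rescaled zeros lie in the limiting region of \cite{BM1}. Theorem \ref{main} gives the exact angular bound, but we have not proved a sharp bound on the modulus of the zeros, and so we do not obtain the outer boundary of that region for finite $n$. It would also be interesting to apply the contours of section \ref{sector} to other families of Painlev\'e polynomials.

\section*{Appendix: Estimates for the contours}

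\begin{applemma}
For $0\leq\ka\leq\pi$, the set $\mathcal C_\ka$ is a piecewise smooth arc from $0$ to $+\infty+i\ka$. At its smooth points other than $0$, we have $0\leq y\leq\ka$ and $0\leq\tau\leq\ka/2$, with $y>0$ if $\ka>0$ and $\tau>0$ if $0<\ka<\pi$. Moreover \eqref{a1}, \eqref{a2} and \eqref{a3} hold.
\end{applemma}

\begin{proof}
The arc $\mathcal C_0$ is the positive real axis. The arc $\mathcal C_\pi$ is the segment $[0,i\pi]$, on which $\tau=\pi/2$, followed by the horizontal half-line $y=\pi$, on which $\tau=0$. In both cases the claims are immediate.

Let $0<\ka<\pi$, and put $w=x+iy$, $K=\tan(\ka/2)$ and $T=\tanh(x/2)\in(0,1)$. Taking real and imaginary parts of $\sinh(w/2)$ shows that $\mathcal C_\ka$ is the graph $\tan(y/2)=KT$. Along it $\dd w$ is a positive multiple of $\tanh(w/2)$, which is in turn a positive multiple of $\sinh x+i\sin y$. This gives \eqref{a3}. It also gives $\tau=\ka/2-\sigma$, where $\sigma=\arg\cosh(w/2)$ satisfies
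$$\tan\sigma=T\tan(y/2)=KT^2 .$$
Thus $0<\sigma<y/2<\ka/2$, which proves the bounds on $y$ and $\tau$ and the lower bound in \eqref{a1}.

Next, $K\tan\sigma=\tan^2(y/2)$. If $y<\pi/2$, the inequality between arithmetic and geometric means gives
$$\tan(\ka/2+\sigma)=\frac{K+\tan\sigma}{1-\tan^2(y/2)}\geq\frac{2\tan(y/2)}{1-\tan^2(y/2)}=\tan y .$$
If $y\geq\pi/2$, then $K\tan\sigma\geq1$, so $\ka/2+\sigma\geq\pi/2$. In either case
$$y+\tau-\ka=y-(\ka/2+\sigma)\leq\max(0,y-\pi/2),$$
which gives the upper bound in \eqref{a1}.

Finally, if $\ka\leq2\pi/3$, then $K^2\leq3$ and
$$\tan^2\sigma=K^2T^4\leq\frac{4T}{(1-T)^2}=e^{2x}-1 .$$
Hence $e^{-x}\leq\cos\sigma$, which is \eqref{a2}.
\end{proof}

\end{document}
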